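\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}

\title{How Many Replicas Characterize\\ Dynamic Random Utility?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a rank condition, Kashaev, Aguiar, Pl\'avala, and Gauthier (2023) characterize the Dynamic Random Utility Model (DRUM) by infinitely many linear systems, which extend the data to more and more replicas of each period. We show that one system suffices, with no rank condition, once the replicas are required to be coherent. We also find the least number of replicas that works for all panel lengths. In every choice domain it is the number of static axioms needed to isolate a rational type. With $n$ alternatives and arbitrary observed menus, the recursive Block--Marschak inequalities on $\lfloor n/2\rfloor$ replicas characterize DRUM, and this number is optimal already for two periods. With $J\geq3$ budgets, the worst-case optimal number is $J$. Without coherence, no finite number works unless the static model is a product of simplices.
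\end{abstract}

\section{Introduction}

Which panels of choices can come from decision makers (DMs) who maximize utility in every period, if their utility may change over time? The Dynamic Random Utility Model (DRUM) poses this question without parametric restrictions. Each DM draws a sequence of utilities from a distribution that does not depend on her menus. With one period and all menus observed, the answer is given by the inequalities of Block and Marschak (1960) (henceforth, BM), as Falmagne (1978) proved.

For several periods, Kashaev, Aguiar, Pl\'avala, and Gauthier (2023) (henceforth, KAPG) use a thought experiment. Each period after the first is replaced by $k$ replicas. The analyst asks whether the data extend to this larger panel while obeying all Kronecker products of the static axioms. Their main characterization (their Theorem~3) says that, under a rank condition, stable data are consistent with DRUM exactly when an extension exists for \emph{every} $k$. Unless static preferences are identified in all periods but one, it gives no level at which the analyst may stop. Kashaev, Pl\'avala, and Aguiar (2026) find such a level, one replica per menu, for two DMs whose choice functions are unrestricted. We show that utility maximization generally destroys this finiteness, how to restore it, and exactly how many replicas are then needed.

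The missing requirement is that replicas of a period behave as if they shared one preference. We call it \emph{coherence}; it is a system of linear equations. Our first result is that a single coherent extension characterizes DRUM in every domain. The number of replicas needed is the \emph{isolation number} $\tau$ of the static model: the least number of axioms such that each rational type can be singled out as the only one satisfying that many axioms strictly. Fewer than $\tau$ replicas fail in two periods against a suitable first period. They also fail in every sufficiently long panel on the domain itself, even if all periods are replicated.

Our second result is a finite dynamic version of Falmagne's theorem. With $n$ alternatives, $\lfloor n/2\rfloor$ replicas suffice, although there are exponentially many menus. Here coherence can be replaced by a simple behavioral condition: two replicas that face the same menu make the same choice. The number $\lfloor n/2\rfloor$ is optimal for every $n$ and every panel with at least two periods. Replicating the first period as well can help, but it saves only $o(n)$ replicas.

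Our third result is that coherence cannot simply be dropped. On a fixed domain, the KAPG hierarchy stops at a finite level only if the static polytope is a product of simplices. Otherwise level $k$ accepts data at distance of order at least $1/k$ from DRUM. This is the case for three alternatives with binary menus and for four or more alternatives with all menus. We also prove the rank condition of KAPG for every arrangement of budgets, a case of their conjecture that they had checked for up to six budgets.

\medskip\noindent\textbf{Outline} Section~\ref{sec:setup} describes the model and previews the results. Section~\ref{sec:char} gives the general characterization. Section~\ref{sec:axioms} gives its behavioral versions. Section~\ref{sec:kapg} compares our test with the KAPG hierarchy. Section~\ref{sec:lit} discusses related work, and Section~\ref{sec:concl} concludes. Proofs are in Appendix~\ref{app}.

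\section{Setup}\label{sec:setup}

There are $T\geq2$ periods. Period $t$ has a finite set of alternatives $X^t$, a collection of $J^t$ menus, and a nonempty set $\R^t$ of \emph{types}. A type is a choice function on these menus that is generated by an admissible utility. Utilities that generate the same choices count as one type. The menus and the types form the \emph{domain} of the period. We drop the superscript $t$ when no confusion can arise.

Type $r$ is represented by the vector $a_r$ whose coordinate $(x,B)$ is $1$ if $r$ chooses $x$ from $B$ and is $0$ otherwise. These vectors are the columns of $A^t$. Let $P^t$, $C^t$, and $L^t$ be their convex hull, conic hull, and linear span. Fix a matrix $H^t$ with
\[
C^t=\{v: H^tv\geq0\},
\]
entering each equation as two inequalities. Since $C^t$ contains no line, the rows of $H^t$ span all linear functionals. An \emph{axiom} is a linear functional $h$ that is nonnegative on $C^t$, and we write $h(r)$ for $h(a_r)$. By Farkas' lemma, every axiom is a nonnegative combination of rows of $H^t$. Each coordinate is an axiom. So is the total mass $e$, the sum of the coordinates of the first menu, for which $e(r)=1$.

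A menu path lists one menu for each period. The data $\rho$ give, for every observed menu path, a probability distribution over the corresponding choice paths. At least one menu path is observed.

\begin{definition}[DRUM]
The data $\rho$ are consistent with DRUM if they agree, on the observed menu paths, with $(\otimes_tA^t)\nu$ for some probability vector $\nu$ on $\times_t\R^t$.
\end{definition}

This is the mixture form of the model (KAPG, Theorem~1 and Lemma~3). Such data are \emph{stable}: summing over the choices made at one date gives a result that does not depend on the menu faced at that date.

\subsection{Preview of the Results: Binary Menus Example}

Let $T=2$ and $X=\{1,2,3\}$, and let the menus be the three pairs. Write $\sigma$ for the sum of the probabilities of choosing $1$ over $2$, $2$ over $3$, and $3$ over $1$. Apart from nonnegativity and adding up, the static axioms are the triangle inequalities $\sigma-1\geq0$ and $2-\sigma\geq0$. However many replicas of period $2$ are used, the KAPG conditions accept some data that violate DRUM.

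Now take just two replicas and add two requirements. The replicas never choose differently from the same pair. Also, applying $\sigma-1$ to one replica and $2-\sigma$ to the other gives zero, as it does for each linear order. These four equations express coherence, since they cut the ten-dimensional space of symmetric arrays down to the span of the six replicated orders. Together with the Kronecker products of the static axioms, they characterize DRUM. Two replicas are enough because two comparisons identify an order: only $1\succ2\succ3$ chooses $1$ over $2$ and $2$ over $3$.

\subsection{Finite Abstract Setup}

Types are generated by linear orders on $X^t$. As in KAPG, a primitive order $>^t$ on subsets may restrict them: if $S>^tS'$, the best element of $S\cup S'$ must lie outside $S'$. Unless we say otherwise, the primitive order is empty.

\subsection{Demand Setup}

There are $J$ budgets $\{y\in\mathbb{R}^K_+:p_j'y=1\}$ with distinct, strictly positive price vectors. Bundles that lie on two budgets are chosen with probability zero. A \emph{patch} is a nonempty set consisting of the bundles on one budget that lie strictly on a prescribed side of each other budget. A menu is the set of patches of one budget. Given one patch per budget, draw an arc $i\to j$ if $i\neq j$ and the patch chosen from $j$ is affordable at $i$. The selection is a type if and only if this graph is acyclic (Kitamura and Stoye, 2018).

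\section{Characterization of DRUM with Finitely Many Replicas}\label{sec:char}

Let $\bk=(k_1,\dots,k_T)$ be positive integers. A \emph{$\bk$-array} $z$ has one index $(x,B)$ for each of $k_t$ replicas of each period $t$, and is symmetric in the replicas of the same period. The map $M^t=I\otimes e^{\otimes(k_t-1)}$ sums out all replicas of period $t$ but one. Put $M=\otimes_tM^t$. We say that $z$ \emph{extends} $\rho$ if $Mz$ agrees with $\rho$ on the observed menu paths. Following KAPG, we impose
\begin{equation}\label{eq:pos}
\Bigl(\bigotimes_t (H^t)^{\otimes k_t}\Bigr)z\geq0 .
\end{equation}
Equivalently, applying one axiom to each replica always gives a nonnegative number. This implies that $z\geq0$ and that $z\in\otimes_t(L^t)^{\otimes k_t}$. In particular, $z$ is stable.

\begin{definition}[Coherence]
A $\bk$-array is \emph{coherent} if it lies in the linear span of the arrays $\otimes_t a_{r_t}^{\otimes k_t}$, $r_t\in\R^t$. That is, it satisfies every linear identity that holds when the replicas of each period share a type.
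\end{definition}

We say that $\rho$ passes the \emph{$\bk$-test} if it has a coherent extension satisfying \eqref{eq:pos}. This is one finite linear system. Data consistent with DRUM pass it, with $z=\sum_{\br}\nu(\br)\otimes_ta_{r_t}^{\otimes k_t}$. The test is \emph{exact} if no other data pass.

\begin{definition}[Isolation number]
Axioms $h_1,\dots,h_k$ \emph{isolate} $r$ if $r$ is the only type at which all of them are strictly positive. The \emph{isolation number} $\tau$ of a domain is the least $k\geq1$ such that every type can be isolated by $k$ axioms.
\end{definition}

The $J$ choices of a type isolate it, so $\tau\leq J$. Moreover, $\tau=1$ exactly when the columns of $A$ are linearly independent, that is, when the static model is unique in the sense of KAPG.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For arbitrary domains, the $\bk$-test is exact if $k_t\geq\tau^t$ for all but at most one $t$.
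\item Let $k_1=1$. Let period $1$ have an abstract domain that contains two disjoint menus, one of size $2$ and one of size at least $\max_{t\geq2}J^t$. Then the $\bk$-test is exact if and only if $k_t\geq\tau^t$ for all $t\geq2$.
\item Let all periods share an arbitrary domain, and let $T\geq2|\R|\,J!$. Then the $(k,\dots,k)$-test is exact if and only if $k\geq\tau$.
\end{enumerate}
\end{theorem}

Part (i) replaces the infinite intersection of KAPG by one system and needs no rank condition. For $\bk=(1,\dots,1)$ it is their characterization of unique DRUM. Its proof is short, because $\tau$ replicas can read off a DM's type. Parts (ii) and (iii) say that nothing less will do, even though the data record only one choice per period. The theorem does not use rationality, so it applies to any model that is a mixture over a given set of choice functions.

\subsection*{Computing the isolation number}

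In the standard domains, the following configuration determines $\tau$ and gives failures in much shorter panels.

\begin{definition}[Star]
A \emph{$d$-star} consists of types $r,s_1,\dots,s_d$ and coordinates $\chi_1,\dots,\chi_d$ with the following properties. Each $\chi_i$ is $0$ at $r$, is $1$ at $s_i$, and is $0$ at $s_j$ for $j\neq i$. For $i\neq j$, the vector $a_{s_i}+a_{s_j}-a_r$ represents a type, denoted by $s_{ij}$.
\end{definition}

Thus a star is a set of deviations from $r$, any two of which can be made together.

\begin{proposition}\label{prop:star}
Let all periods share a domain with a $d$-star. Then $\tau\geq d$, and the $\bk$-test is not exact if either
\begin{enumerate}
\item $k_1=1$ and $k_t<d$ for some $t\geq2$; or
\item $k_t<d$ for at least $d+1$ periods.
\end{enumerate}
\end{proposition}

\begin{cor}\label{cor:values}
Each of the following domains has a $\tau$-star, with $\tau$ as stated:
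\begin{enumerate}
\item all menus on $n\geq2$ alternatives, $\tau=\lfloor n/2\rfloor$;
\item all binary menus on $n\geq2$ alternatives, $\tau=n-1$;
\item a suitable arrangement of $J\geq3$ budgets with three goods, $\tau=J$;
\item $J$ disjoint menus of size at least $2$, $\tau=J$.
\end{enumerate}
Hence, if all periods share one of these domains and $k_1=1$, then for every $T\geq2$ the $\bk$-test is exact if and only if $k_t\geq\tau$ for all $t\geq2$.
\end{cor}

Case (iv) is unrestricted choice. It shows that the number of replicas in Kashaev, Pl\'avala, and Aguiar (2026) cannot be lowered in general, even with coherence.

\section{Axiomatic Characterization of DRUM}\label{sec:axioms}

Coherence is defined through the list of types. In the two main setups, it can be replaced by one of its implications that refers only to choices.

\begin{definition}[Repeatability]
An array is \emph{repeatable} if it vanishes at every entry in which two replicas of the same period face the same menu and choose different alternatives.
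\end{definition}

\subsection{Recursive Block--Marschak Inequalities}

Consider the abstract setup with arbitrary observed menu paths and arbitrary primitive orders. As in KAPG, we let the extension cover all nonempty subsets of $X^t$, observed or not. It is \emph{monotone} if $Mz$ gives probability zero to choosing an element of $S'$ from $S\cup S'$ in period $t$ whenever $S>^tS'$. It satisfies the \emph{recursive BM inequalities} if, for every selection of one pair $x_i\in B_i$ for each replica $i$ of each period,
\[
\sum_{(B_i')_i:\ B_i'\supseteq B_i}(-1)^{\sum_i|B_i'\setminus B_i|}\;z\bigl((x_i,B_i')_i\bigr)\geq0 .
\]

\begin{theorem}\label{thm:bm}
Let $|X^t|=n_t\geq2$, $k_1=1$, and $k_t=\lfloor n_t/2\rfloor$ for $t\geq2$. The following are equivalent:
\begin{enumerate}
\item $\rho$ is consistent with DRUM.
\item $\rho$ has an extension that is stable, repeatable, and monotone, and that satisfies the recursive BM inequalities.
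\end{enumerate}
Suppose that all $n_t$ are equal, the primitive orders are empty, and all paths of binary menus are observed. Then the equivalence fails if any single $k_t$, $t\geq2$, is lowered.
\end{theorem}

A linear order is determined by its $n-1$ nontrivial lower contour sets, and one BM polynomial fixes two consecutive ones. This explains the number $\lfloor n/2\rfloor$. With at most three alternatives no replication is needed, as in Li (2021). With four or five alternatives, two replicas are needed and suffice. A comparison with Corollary~\ref{cor:values}(ii) shows that, for binary data, admitting unobserved menus roughly halves the number of replicas.

\subsection{One Replica per Budget}

\begin{proposition}\label{prop:J}
For arbitrary domains, let $k_1=1$ and $k_t=J^t$ for $t\geq2$. Then $\rho$ is consistent with DRUM if and only if it has a repeatable extension satisfying \eqref{eq:pos}.
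\end{proposition}

In the demand setup, this uses one replica per budget. By Corollary~\ref{cor:values}(iii), this number is optimal in the worst case as soon as there are three goods and three budgets.

\subsection{Replicating Every Period}

With all menus, the KAPG inequalities without replicas are exact if and only if at most one period has more than three alternatives. One might therefore guess that the $\bk$-test is exact if and only if at most one period has fewer than $\lfloor n/2\rfloor$ replicas. Corollary~\ref{cor:values} confirms this when $k_1=1$. In general the guess is asymptotically right, but it is false.

\begin{proposition}\label{prop:both}
Let every period have all menus on $n$ alternatives, and put $m=\lfloor n/2\rfloor$.
\begin{enumerate}
\item If $T>m$, the $(k,\dots,k)$-test is exact if and only if $k\geq m$.
\item For all large $n$ and all $T\geq2$, the $\bk$-test is not exact if two periods have $k_t\leq m-3m^{19/20}$.
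\item If $T=2$ and $n\geq6$ is even, the $(m-1,m-1)$-test is exact.
\end{enumerate}
\end{proposition}

\section{Relationship with the KAPG Hierarchy}\label{sec:kapg}

Let all periods share a domain, and fix an axiom $\phi$ that is strictly positive at every type. For $k_1=1$, level $\bk$ of the KAPG hierarchy accepts the data of the form
\[
\rho=\Bigl(\bigotimes_t\bigl(I\otimes\phi^{\otimes(k_t-1)}\bigr)\Bigr)z,
\]
where $z$ is a $\bk$-array satisfying \eqref{eq:pos}. (KAPG average over the replica that is kept, which amounts to symmetrizing $z$.) Neither coherence nor repeatability is imposed.

\begin{theorem}\label{thm:kapg}
If $P$ is affinely equivalent to a product of $d$ simplices and $\phi=e$, then level $(1,d,\dots,d)$ characterizes DRUM. If $P$ is not equivalent to a product of simplices, then for every $\phi$ there is $c>0$ such that every level $\bk$ accepts data at Euclidean distance at least $c/k_2$ from DRUM.
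\end{theorem}

The first sentence is essentially due to Aubrun, M\"uller-Hermes, and Pl\'avala (2022). The second covers all the nonunique examples in KAPG:
\begin{itemize}
\item With binary menus and $n\geq3$, $P$ has an octahedral face, whereas faces of products of simplices are products of simplices.
\item With all menus and $n\geq4$, $P$ has a face equivalent to the polytope for $n=4$, which has dimension $17$ and $24$ vertices. A product of simplices of dimension $17$ has $18$ or at least $34$ vertices.
\item In their three-budget example, $P$ has dimension $9$ and $25$ vertices. A product of simplices with $25$ vertices has dimension $8$ or $24$.
\end{itemize}

The rank condition of KAPG requires that $A^t$ have full row rank after one row is deleted from every menu but the first. Our results do not need it. It is still informative, because it says that stability is the only equality restriction implied by DRUM.

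\begin{proposition}\label{prop:rank}
In the demand setup, the rank condition holds for every number of goods and every arrangement of budgets.
\end{proposition}

\section{Related Literature}\label{sec:lit}

Li (2021) characterizes DRUM by BM-type inequalities for at most three alternatives. Chambers, Masatlioglu, and Turansick (2024) do so for two DMs when one has a unique random utility representation. They also show that these inequalities are insufficient in general. The replica approach of KAPG rests on Aubrun, Lami, Palazuelos, and Pl\'avala (2021) and on Aubrun, M\"uller-Hermes, and Pl\'avala (2022).

The closest finite result is Theorem~1 of Kashaev, Pl\'avala, and Aguiar (2026). Its idea of giving each menu to a different replica goes back to Terhal, Doherty, and Schwab (2003) and Masanes, Ac\'in, and Gisin (2006). Our sufficiency proofs develop this idea, and Proposition~\ref{prop:J} is a direct adaptation of it. The coherent test is a multi-period form of the relaxations of Sherali and Adams (1990) and Handelman (1988). The isolation number and stars resemble the teaching dimension of Goldman and Kearns (1995) and the star number of Hanneke and Yang (2015). Our lower bounds use a covering argument and a squared linear form, as in Fiorini et al.\ (2015). The proof of Theorem~\ref{thm:bm} uses the flow interpretation of the BM polynomials in Fiorini (2004).

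Aubrun, M\"uller-Hermes, and Pl\'avala (2022, Theorem~2) show that a finite level without coherence works against \emph{all} partner cones only for products of simplices. Their result allows the offending partner to depend on the level and to be unrelated to choice. Theorem~\ref{thm:kapg} keeps the partner fixed and gives a rate. It complements the upper bound of order $k^{-1/2}$ in Zeiss, Ko{\ss}mann, Schwonnek, and Pl\'avala (2026).

\section{Conclusion}\label{sec:concl}

Coherence turns the infinite characterization of DRUM into a finite one, and the isolation number is the exact number of replicas it requires across all panel lengths. We count replicas, not inequalities: the resulting systems are large, and we make no claim about running time.

Two questions about short panels remain. For a common domain without a $\tau$-star, we do not know whether fewer than $\tau$ replicas always fail in two periods. When both periods of a two-period panel with all menus are replicated, Proposition~\ref{prop:both} determines the optimal number only up to $o(n)$.

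\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Aubrun, G., Lami, L., Palazuelos, C. and Pl\'avala, M. (2021). Entangleability of cones. \emph{Geometric and Functional Analysis}, 31, 181--205.
\item Aubrun, G., M\"uller-Hermes, A. and Pl\'avala, M. (2022). Monogamy of entanglement between cones. arXiv:2206.11805.
\item Block, H. and Marschak, J. (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}, Stanford University Press.
\item Chambers, C., Masatlioglu, Y. and Turansick, C. (2024). Correlated choice. \emph{Theoretical Economics}, 19.
\item Collins, D. and Gisin, N. (2004). A relevant two qubit Bell inequality inequivalent to the CHSH inequality. \emph{Journal of Physics A}, 37, 1775--1787.
\item Erd\H{o}s, P. (1959). Graph theory and probability. \emph{Canadian Journal of Mathematics}, 11, 34--38.
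\item Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology}, 18, 52--72.
\item Fiorini, S. (2004). A short proof of a theorem of Falmagne. \emph{Journal of Mathematical Psychology}, 48, 80--82.
\item Fiorini, S., Massar, S., Pokutta, S., Tiwary, H. and de Wolf, R. (2015). Exponential lower bounds for polytopes in combinatorial optimization. \emph{Journal of the ACM}, 62, 17.
\item Goldman, S. and Kearns, M. (1995). On the complexity of teaching. \emph{Journal of Computer and System Sciences}, 50, 20--31.
\item Handelman, D. (1988). Representing polynomials by positive linear functions on compact convex polyhedra. \emph{Pacific Journal of Mathematics}, 132, 35--62.
\item Hanneke, S. and Yang, L. (2015). Minimax analysis of active learning. \emph{Journal of Machine Learning Research}, 16, 3487--3602.
\item Kaibel, V. and Wolff, M. (2000). Simple 0/1-polytopes. \emph{European Journal of Combinatorics}, 21, 139--144.
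\item Kashaev, N., Aguiar, V., Pl\'avala, M. and Gauthier, C. (2023). Dynamic and stochastic rational behavior. arXiv:2302.04417, version of August 2023.
\item Kashaev, N., Pl\'avala, M. and Aguiar, V. (2026). Entangled vs.\ separable choice. arXiv:2403.09045, version of December 2026.
\item Kitamura, Y. and Stoye, J. (2018). Nonparametric analysis of random utility models. \emph{Econometrica}, 86, 1883--1909.
\item Li, R. (2021). Dynamic random choice. arXiv:2102.00143.
\item Masanes, L., Ac\'in, A. and Gisin, N. (2006). General properties of nonsignaling theories. \emph{Physical Review A}, 73, 012112.
\item Pitowsky, I. and Svozil, K. (2001). Optimal tests of quantum nonlocality. \emph{Physical Review A}, 64, 014102.
\item Sherali, H. and Adams, W. (1990). A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM Journal on Discrete Mathematics}, 3, 411--430.
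\item Terhal, B., Doherty, A. and Schwab, D. (2003). Symmetric extensions of quantum states and local hidden variable theories. \emph{Physical Review Letters}, 90, 157903.
\item Zeiss, J., Ko{\ss}mann, G., Schwonnek, R. and Pl\'avala, M. (2026). Finite de Finetti for convex bodies and polynomial optimization. arXiv:2601.15184.
\end{list}}

\appendix
\section{Proofs}\label{app}

\subsection{Preliminary Lemmas}

A \emph{period-$t$ slice} of $z$ is obtained by applying a row of $H^s$ to each replica of each period $s\neq t$. Slices inherit symmetry, coherence, repeatability, and the one-period form of \eqref{eq:pos} from $z$.

\begin{lemma}\label{lem:decode}
Let $z$ extend $\rho$ and satisfy \eqref{eq:pos}. Suppose that, for all periods $t$ but one, there are functionals $\pi^t_r$, $r\in\R^t$, each a Kronecker product of $k_t$ axioms, such that
\begin{equation}\label{eq:decode}
M^tw=\sum_{r\in\R^t}\pi^t_r(w)\,a_r\qquad\text{for every period-$t$ slice $w$ of $z$.}
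\end{equation}
Then $\rho$ is consistent with DRUM.
\end{lemma}

\begin{proof}
Let period $1$ be the exception, and put $\Phi^t=\sum_ra_r\pi_r^t$. The rows of each $H^s$ span all functionals. Hence \eqref{eq:decode} says that $M^t-\Phi^t$, acting on the indices of period $t$, annihilates $z$. Maps that act on different periods commute, so we can replace $M^t$ by $\Phi^t$ one period at a time. This gives
\[
Mz=\sum_{r_2,\dots,r_T}v_{r_2\dots r_T}\otimes a_{r_2}\otimes\dots\otimes a_{r_T},
\qquad
v_{r_2\dots r_T}=(M^1\otimes\pi^2_{r_2}\otimes\dots\otimes\pi^T_{r_T})z .
\]
By \eqref{eq:pos}, $H^1v_{r_2\dots r_T}\geq0$, so each of these vectors lies in $C^1$. Thus $Mz=(\otimes_tA^t)\nu$ with $\nu\geq0$. The weights sum to one because $Mz$ agrees with $\rho$ on some menu path.
\end{proof}

Call a function of a type \emph{affine} if it is a linear functional of $a_r$. Constants are affine because $e(r)=1$. A function of a profile $\br=(r_t)_t$ is \emph{multi-affine} if it is a linear combination of products $\prod_tf_t(r_t)$ of affine functions. These functions are the linear functionals of the data, evaluated at deterministic profiles. A \emph{$\bk$-product} is a function $\prod_t\pi_t(r_t)$ in which $\pi_t$ is a product of $k_t$ axioms.

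\begin{lemma}\label{lem:dual}
The $\bk$-test is exact if and only if every nonnegative multi-affine function is a sum of $\bk$-products. In particular, it is not exact if there are a nonnegative multi-affine $F$ and a profile $\br$ such that $F(\br)>0$ and every $\bk$-product that is positive at $\br$ is also positive at some zero of $F$.
\end{lemma}

\begin{proof}
A coherent array has the form $z=\sum_{\br}\mu(\br)\otimes_ta_{r_t}^{\otimes k_t}$ with real weights $\mu$. Then $Mz=(\otimes_tA^t)\mu$, and \eqref{eq:pos} says that $\langle\mu,\pi\rangle\geq0$ for every $\bk$-product $\pi$.

Suppose that every nonnegative multi-affine function is a sum of $\bk$-products. Then $Mz$ satisfies every linear inequality that is valid for the columns of $\otimes_tA^t$, so it lies in their conic hull.

Conversely, suppose that $F$ is not such a sum. These sums form a finitely generated cone, so Farkas' lemma gives $\mu$ that satisfies \eqref{eq:pos} and has $\langle\mu,F\rangle<0$. The array $Mz$ is nonnegative, stable, and nonzero. After rescaling, it is a data set that passes the test and violates the inequality $F$.

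Finally, in any representation of $F$ as a sum of $\bk$-products, some term is positive at $\br$ and all terms vanish at the zeros of $F$.
\end{proof}

The next two lemmas supply the functions $F$. A function that involves only some of the periods is regarded as constant in the others.

\begin{lemma}\label{lem:two}
Let $k_1=1$ and fix $t\geq2$. Suppose that period $1$ has affine functions $b,D_1,\dots,D_d$ and types $u_j,u_j'$, $1\leq j\leq d$, such that:
\begin{enumerate}
\item $b$ takes values in $\{0,1\}$, each $D_j$ takes nonnegative integer values, and at most one $D_j$ vanishes at any given type;
\item $b(u_j)=0$, $b(u_j')=1$, and $D_j(u_j')=0$ for all $j$;
\item $a_{u_j'}-a_{u_j}$ does not depend on $j$.
\end{enumerate}
Let $\chi_1,\dots,\chi_d$ be $\{0,1\}$-valued affine functions in period $t$ that vanish at a type $r$. Put
\[
F(u,s)=b(u)\Bigl(1-\sum_j\chi_j(s)\Bigr)+\sum_jD_j(u)\chi_j(s).
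\]
Suppose that for every product $\pi$ of $k_t$ axioms with $\pi(r)>0$ there are $s$ and $j$ with $\pi(s)>0$ and $F(u_j',s)=0$. Then the $\bk$-test is not exact.
\end{lemma}

\begin{proof}
If $b(u)=0$, clearly $F\geq0$. If $b(u)=1$, then
\begin{equation}\label{eq:Fone}
F(u,s)=1+\sum_j\bigl(D_j(u)-1\bigr)\chi_j(s),
\end{equation}
which is nonnegative by (i). Also, $F(u_1',r)=1$ and $F(u_j,r)=0$ for all $j$.

Let $g$ be an axiom of period $1$ with $g(u_1')>0$, and let $\pi(r)>0$. If some $g(u_j)>0$, then $g\pi$ is positive at the zero $(u_j,r)$. Otherwise (iii) gives $g(u_j')=g(u_1')>0$ for all $j$, so $g\pi$ is positive at the zero $(u_j',s)$ provided by the hypothesis. Apply Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $\chi_1,\dots,\chi_d$ be $\{0,1\}$-valued affine functions on a domain shared by all periods. Call a profile \emph{even} if $\sum_t\chi_j(r_t)$ is even for every $j$. For every real $c$, there is a nonnegative multi-affine $F$ that equals $\bigl(\sum_{t,j}\chi_j(r_t)-c\bigr)^2$ on all even profiles.
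\end{lemma}

\begin{proof}
For a set $U$ of periods, the function
\[
O_j^U=\tfrac12\Bigl(1-\prod_{t\in U}\bigl(1-2\chi_j(r_t)\bigr)\Bigr)
\]
is multi-affine and indicates that $\sum_{t\in U}\chi_j(r_t)$ is odd. Expand the square. The only terms that may fail to be multi-affine are $\chi_i(r_t)\chi_j(r_t)$. Replace each by $\chi_i(r_t)\,O_j^{\{1,\dots,T\}\setminus\{t\}}$, which is multi-affine and has the same value on even profiles. Then add a large multiple of $\sum_jO_j^{\{1,\dots,T\}}$, which is zero on even profiles and at least one on the others.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (i).} Let $k_t\geq\tau^t$. For each $r$, take axioms that isolate $r$, and add copies of $e$ until there are $k_t$ of them. Scale them to equal $1$ at $r$, and let $\pi_r^t$ be their Kronecker product. A slice of a coherent array has the form $w=\sum_s\mu_sa_s^{\otimes k_t}$. Then $\pi^t_r(w)=\mu_r$ and $M^tw=\sum_s\mu_sa_s$. So \eqref{eq:decode} holds, and Lemma~\ref{lem:decode} applies.

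For necessity in the other two parts, consider a domain with $J$ menus and let $k<\tau$. Choose a type $r$ that $k$ axioms cannot isolate. Thus every product of $k$ axioms that is positive at $r$ is also positive at some $s\neq r$. Let $\chi_j(s)$ indicate that $s$ and $r$ choose differently from menu $j$.

\emph{Part (ii).} Suppose that $k_t<\tau^t$ for some $t\geq2$, and define $r$ and $\chi_j$ as above for period $t$. In period $1$, let the binary menu be $\{x,x'\}$, and let $x_1,\dots,x_J$ be distinct elements of the larger menu. Let $b$ indicate that $x'$ is chosen from $\{x,x'\}$. Let $D_j$ indicate that $x_j$ is not chosen from the larger menu.

Let $u_j$ come from an order that begins $x\succ x'\succ x_j$, and obtain $u_j'$ by swapping $x$ and $x'$. The swap changes the choice from $x$ to $x'$ on the menus that contain both, and changes nothing else. So conditions (i)--(iii) of Lemma~\ref{lem:two} hold.

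If $s\neq r$, then $\chi_j(s)=1$ for some $j$. Since $D_i(u_j')=1$ for $i\neq j$, equation \eqref{eq:Fone} gives $F(u_j',s)=0$. Lemma~\ref{lem:two} shows that the test is not exact.

\emph{Part (iii).} Let $k<\tau$, and take $F$ from Lemma~\ref{lem:parity} with $c=2\,J!$. Then $F(r,\dots,r)=c^2>0$. Let $\prod_t\pi_t$ be a $\bk$-product that is positive at $(r,\dots,r)$. Each $\pi_t$ is positive at some $s_t\neq r$. Since $T\geq c|\R|$, one type $s$ occurs as $s_t$ in at least $c$ periods.

Let $\ell=\sum_j\chi_j(s)$. Then $1\leq\ell\leq J$, so $c/\ell$ is an even integer. Replace $r$ by $s$ in $c/\ell$ of those periods. The new profile is even and has $\sum_{t,j}\chi_j(r_t)=c$. Hence it is a zero of $F$ at which the product is positive. Apply Lemma~\ref{lem:dual}. \qed

\subsection{Proof of Proposition~\ref{prop:star}}

If an axiom $h$ is positive at $r$, then $h(s_i)+h(s_j)=h(r)+h(s_{ij})>0$ for $i\neq j$. So $h$ vanishes at no more than one $s_i$. Therefore a product of fewer than $d$ axioms that is positive at $r$ is positive at some $s_j$. In particular, $\tau\geq d$.

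For (i), apply Lemma~\ref{lem:two} with $b=\chi_1$ and
\[
D_1=\sum_{i\geq2}\chi_i,\qquad D_j=1-\chi_j+\sum_{i\geq2,\ i\neq j}\chi_i\quad(j\geq2).
\]
Take $(u_1,u_1')=(r,s_1)$ and $(u_j,u_j')=(s_j,s_{1j})$ for $j\geq2$. The $D_j$ are the Hamming distances from $(\chi_2,\dots,\chi_d)$ to $d$ distinct points, so at most one vanishes. All differences $a_{u_j'}-a_{u_j}$ equal $a_{s_1}-a_r$. Finally, \eqref{eq:Fone} gives $F(u_j',s_j)=0$.

For (ii), apply Lemma~\ref{lem:parity} with $c=2$ to $d+1$ periods that have $k_t<d$. Then $F(r,\dots,r)=4$. If a $\bk$-product is positive at $(r,\dots,r)$, two of these periods have factors that are positive at the same $s_j$. Replacing $r$ by $s_j$ in both periods gives a zero of $F$ at which the product is positive. Apply Lemma~\ref{lem:dual}. \qed

\subsection{Proof of Corollary~\ref{cor:values}}

In the first two cases, let $r$ be the order $1\succ2\succ\dots\succ n$.

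\emph{(i)} Let $m=\lfloor n/2\rfloor$. For $I\subseteq\{1,\dots,m\}$, let $s_I$ swap $2i-1$ and $2i$ in $r$ for each $i\in I$, and write $s_i=s_{\{i\}}$. Swap $i$ affects only the menus whose two best elements are $2i-1$ and $2i$. Hence
\begin{equation}\label{eq:cube}
a_{s_I}=a_r+\sum_{i\in I}(a_{s_i}-a_r).
\end{equation}
If $\chi_i$ indicates that $2i$ is chosen from $\{2i-1,2i\}$, we obtain an $m$-star.

For the upper bound, the BM polynomial
\[
q_{x,B}(v)=\sum_{B'\supseteq B}(-1)^{|B'\setminus B|}v(x,B')
\]
equals $1$ at an order $\succ$ if $B=\{y:x\succeq y\}$, and equals $0$ otherwise. It therefore fixes the lower contour sets $B$ and $B\setminus\{x\}$. The polynomials of an order with $|B|=2,4,\dots,2m$ fix its lower contour sets of all sizes up to $2m\geq n-1$. So they isolate it.

\emph{(ii)} The $n-1$ comparisons of consecutive alternatives isolate an order. For $2\leq i\leq n$, let $s_i$ move $i$ to the top of $r$, and let $\chi_i$ indicate that $i$ is chosen over $1$. This deviation reverses exactly the pairs $\{l,i\}$ with $l<i$. For $i<j$, the order that ranks $j$ first, $i$ second, and the rest as in $r$ makes both sets of reversals. So we have an $(n-1)$-star.

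\emph{(iii)} Let $u_1,\dots,u_J$ be equally spaced unit vectors in the plane orthogonal to $\one\in\mathbb{R}^3$, with indices taken modulo $J$. Put $p_j=\one+u_j/2$. Given a unit vector $v$ in this plane and a small $\varepsilon>0$, choose $\lambda$ so that $y=\lambda\one-\varepsilon v$ lies on budget $j$. Then $y$ is strictly positive and
\[
p_i'y-1=\tfrac{\varepsilon}{2}(u_j-u_i)'v .
\]
Taking $v=u_j$ gives a patch of budget $j$ that is affordable at no other budget. Taking $v$ two thirds of the way along the arc from $u_j$ to $u_{j+1}$ gives a patch that is affordable at $j+1$ and at no other budget.

Let $r$ choose the first patch from every budget. Let $s_j$ switch to the second patch on budget $j$, and let $\chi_j$ indicate that patch. Two switches create the arcs $i+1\to i$ and $j+1\to j$, which form no cycle because $J\geq3$. This is a $J$-star, and $\tau\leq J$ always holds.

\emph{(iv)} Every choice function is a type. Let $s_j$ differ from $r$ only on menu $j$, and let $\chi_j$ indicate its choice there.

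The last assertion follows from Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:star}(i). \qed

\subsection{Proof of Theorem~\ref{thm:bm}}

That (i) implies (ii) follows by giving all replicas of a period the same order.

Assume (ii), and work in the domains with all nonempty menus and all linear orders. By Falmagne (1978), $C^t$ consists of the vectors that have the same sum on every menu and nonnegative BM polynomials. Take these conditions as $H^t$. Stability and the recursive BM inequalities then give \eqref{eq:pos}. We verify \eqref{eq:decode} for a slice $w$ of a period $t\geq2$ with $n$ alternatives and $m=\lfloor n/2\rfloor$ replicas.

Regard a pair $f=(x,B)$ as an edge from $B$ to $B\setminus\{x\}$, at \emph{level} $|B|$. An order is a path from $X$ to $\emptyset$, and $q_f$ indicates that the path uses $f$. Two identities hold for every order, and hence on $L$. The $q_f$ at any one level sum to $e$. At each nonempty $B\neq X$, inflow equals outflow. Put
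\[
Q(f_1,\dots,f_m)=(q_{f_1}\otimes\dots\otimes q_{f_m})(w).
\]
This array is nonnegative and symmetric.

\emph{Step 1: if $Q(f_1,\dots,f_m)>0$, the edges lie on one path.} Assume $m\geq2$, fix $f_3,\dots,f_m$, and suppress them. For $x\neq y$, repeatability on the menu $\{x,y\}$ and M\"obius inversion give
\[
\sum_{B,B'\supseteq\{x,y\}}Q\bigl((x,B),(y,B')\bigr)=0 .
\]
Hence $Q((x,B),(y,B'))=0$ whenever $x\neq y$, $y\in B$, and $x\in B'$.

Fix $f=(x,B)$. By \eqref{eq:pos}, $Q(f,\cdot)$ is a nonnegative combination of paths. Let $\succ$ have positive weight in it. For each $y\in B\setminus\{x\}$, the edge $(y,B')$ of $\succ$ must have $x\notin B'$, so $x\succ y$. Therefore the edge $(x,B'')$ of $\succ$ has $B''\supseteq B$.

Every edge in the support of $Q(f,\cdot)$ lies on such an order. We have thus shown that $Q((x,B),(x,B''))>0$ implies $B''\supseteq B$. By symmetry of $Q$, it implies $B''=B$. So every order with positive weight uses $f$, and $Q(f,f')>0$ implies that $f$ and $f'$ lie on a common path.

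The same holds for any two of the $m$ edges. Their endpoints are therefore pairwise nested, and a maximal chain through these sets uses all $m$ edges.

\emph{Step 2: the identity \eqref{eq:decode}.} Let $\pi_\succ$ be the Kronecker product of the polynomials $q_f$ for the edges of $\succ$ at levels $2,4,\dots,2m$. Put $\nu_\succ=\pi_\succ(w)$. The BM transform is invertible, so it suffices to show that
\begin{equation}\label{eq:edge}
q_f(M^tw)=\sum_{\succ\text{ uses }f}\nu_\succ\qquad\text{for every edge }f.
\end{equation}
A path is determined by its edges at even levels. By Step 1, the $\nu_\succ$ are thus the only entries of $Q$ at levels $(2,4,\dots,2m)$ that can be nonzero. Summing out a replica is the same as summing over the edges of any one level. Together with symmetry, this proves \eqref{eq:edge} at even levels. If $m\geq2$, it also shows that the two-replica marginal $Q_2$ of $Q$ satisfies
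\[
Q_2(g,g')=\sum_{\succ\text{ uses }g\text{ and }g'}\nu_\succ
\]
whenever $g$ and $g'$ are at distinct even levels.

Now let $f=(x,B)$ be at an odd level $\ell$. If $\ell=1$, then $f$ is the only edge leaving $B$. If $\ell=n$, then $f$ is the only edge entering $B\setminus\{x\}$. In both cases \eqref{eq:edge} follows from the adjacent even level, because both of its sides conserve flow.

If $1<\ell<n$, then $m\geq2$, and Step 1 gives
\[
q_f(M^tw)=\sum_{g'\text{ leaves }B\setminus\{x\}}Q_2(f,g').
\]
For such a $g'$, the only edge leaving $B$ that shares a path with $g'$ is $f$. Flow conservation at $B$ in the first replica therefore gives
\[
Q_2(f,g')=\sum_{g\text{ enters }B}Q_2(g,g').
\]
The edges $g$ and $g'$ are at the even levels $\ell+1$ and $\ell-1$. A path uses $f$ exactly when it enters $B$ and leaves $B\setminus\{x\}$. This proves \eqref{eq:edge}.

By Lemma~\ref{lem:decode} and its proof, $Mz$ is a probability mixture of profiles of linear orders. By monotonicity, every order with positive weight respects the primitive order. This proves (i).

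For the last assertion, apply Proposition~\ref{prop:star}(i) to the star of Corollary~\ref{cor:values}(i). It gives a coherent array satisfying \eqref{eq:pos}, which therefore meets all the conditions in (ii). The inequality $F$ that this array violates involves only the binary menus $\{2i-1,2i\}$. So its restriction to the observed menu paths is not consistent with DRUM. \qed

\subsection{Proof of Proposition~\ref{prop:J}}

Necessity is clear. For sufficiency, let $w$ be a slice of a period $t\geq2$ with menus $B_1,\dots,B_J$. For any choice function $\gamma$, let $\pi_\gamma(w)$ be the entry in which replica $j$ chooses $\gamma(B_j)$ from $B_j$ for every $j$. Stability and symmetry give $M^tw=\sum_\gamma\pi_\gamma(w)a_\gamma$.

It remains to show that $\pi_\gamma(w)>0$ only if $\gamma$ is a type. Fix replicas $2,\dots,J$ at the choices of $\gamma$. By \eqref{eq:pos}, the resulting vector for replica $1$ is a nonnegative combination of types. By repeatability, every type with positive weight agrees with $\gamma$ on $B_2,\dots,B_J$. If $\pi_\gamma(w)>0$, one of them also agrees with $\gamma$ on $B_1$. Apply Lemma~\ref{lem:decode}. \qed

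\subsection{Proof of Proposition~\ref{prop:both}}

Part (i) follows from Theorem~\ref{thm:main}(i), Proposition~\ref{prop:star}(ii), and Corollary~\ref{cor:values}(i).

\emph{Part (ii).} Put $\delta=\lceil3m^{19/20}\rceil$. We first construct a bipartite graph $G$ on two copies of $\{1,\dots,m\}$ with two properties:
\begin{enumerate}[label=(\alph*)]
\item no two vertices have three common neighbors;
\item any two sets of size $\delta$, one on each side, contain a $4$-cycle.
\end{enumerate}
We use the deletion method of Erd\H{o}s (1959). Draw $N=\lceil m^{6/5}\rceil$ independent \emph{blocks}, each consisting of a uniformly random pair of vertices from each side. A block contains two given vertices with probability at most $4/m^2$. So the expected number of cycles of length $2\ell$ in the vertex--block incidence graph is at most $(2m)^\ell N^\ell(4/m^2)^\ell=(8N/m)^\ell$. With probability tending to one, there are fewer than $m$ cycles of length at most $8$.

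For large $m$, two given sets of size $\delta$ contain a block with probability at least $16m^{-1/5}$. They therefore contain at least $16m$ blocks on average. By the Chernoff bound, they contain fewer than $8m$ with probability at most $e^{-2m}$. There are at most $4^m$ pairs of sets, so with probability tending to one every pair contains at least $8m$ blocks.

Fix an outcome with both properties, and delete one block from each short cycle. Join two vertices on opposite sides if they lie in a remaining block. Property (b) holds. A $4$-cycle of $G$ gives a closed walk of length $8$ in the incidence graph, and the edges of this walk form a tree. The four vertices are each visited once, so they are leaves, and hence lie in one block. Distinct blocks share at most one vertex, which gives (a).

Take the $\chi_i$ of Corollary~\ref{cor:values}(i) in each of the two periods. For a profile, let $I$ and $I'$ be the sets of indices with $\chi_i=1$ in the two periods. Define
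\[
F=1+m(|I|+|I'|)-\bigl(m+\tfrac14\bigr)|I||I'|+\Lambda\,\bigl|\{(i,j)\in I\times I':ij\notin G\}\bigr| .
\]
This function is multi-affine. For large $\Lambda$, it is positive unless every element of $I$ is adjacent to every element of $I'$. In that case, (a) leaves three possibilities:
\begin{itemize}
\item one set is empty, and $F\geq1$;
\item one set has size $1$ and the other has size $\ell$, and $F=1+m-\ell/4>0$;
\item both sets have size $2$, and $F=0$.
\end{itemize}
Thus $F\geq0$, $F(r,r)=1$, and $F(s_I,s_{I'})=0$ whenever $I$ and $I'$ form a $4$-cycle.

Let $h$ be an axiom with $h(r)>0$. If $h(s_i)\geq h(r)$ for all $i$, then \eqref{eq:cube} shows that $h$ is positive at every $s_I$. Otherwise choose $i$ with $h(s_i)<h(r)$. Then $h(s_I)>h(s_{I\cup\{i\}})\geq0$ whenever $i\notin I$. So each axiom excludes at most one index. Hence, for any product of at most $m-\delta$ axioms that is positive at $r$, there is a set $S$ of size $\delta$ such that the product is positive at every $s_I$ with $I\subseteq S$. Apply this in both periods, and use (b) and Lemma~\ref{lem:dual}.

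\emph{Part (iii).} We use the computed list of facets for two parties with three binary variables each (Pitowsky and Svozil, 2001; Collins and Gisin, 2004). It says that every nonnegative function of $(\alpha,\beta)\in\{0,1\}^3\times\{0,1\}^3$ that is affine in $\alpha$ and affine in $\beta$ is a nonnegative combination of functions of two kinds. The first kind are nonnegative functions that involve at most two $\alpha_i$ and at most two $\beta_j$. The second kind are obtained by relabeling parties, variables, and values in
\[
\alpha_1+2\beta_1+\beta_2-(\alpha_1+\alpha_2)(\beta_1+\beta_2)-\beta_3(\alpha_1-\alpha_2)-\alpha_3(\beta_1-\beta_2).
\]
With $\Delta=\alpha_1+\alpha_2-\beta_1-\beta_2$, this function equals
\[
\tfrac12\Delta(\Delta-1)+\bigl[\alpha_1(1-\alpha_2)-\beta_3(\alpha_1-\alpha_2)\bigr]+\bigl[\beta_1(1-\beta_2)-\alpha_3(\beta_1-\beta_2)\bigr],
\]
a sum of three functions of the first kind. So every such function is a nonnegative combination of indicators of sets that fix two $\alpha_i$ and two $\beta_j$.

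Partition the linear orders into classes of eight by allowing swaps at ranks $(1,2)$, $(3,4)$, and $(5,6)$. By \eqref{eq:cube}, $a_r$ is an affine function of three bits on each class. Apply the previous paragraph to a nonnegative multi-affine $F$ on each product of two classes. It follows that $F$ is a nonnegative combination of indicators of sets $E_1\times E_2$, where each $E_t$ consists of two orders that differ by one of these swaps.

Since $n=2m$, the two orders in $E_t$ have the same lower contour sets except at one odd size $j$. The remaining sizes in $\{1,\dots,2m-1\}$ split into $m-1$ pairs of consecutive integers. One BM polynomial fixes the two sets in each pair. So the indicator of $E_t$ is a product of $m-1$ axioms, and Lemma~\ref{lem:dual} gives exactness. \qed

\subsection{Proof of Theorem~\ref{thm:kapg}}

Suppose first that $P$ is a product of $d$ simplices. The barycentric coordinates $\beta_{i,l}$ of factor $i$ extend to axioms with $\sum_l\beta_{i,l}=e$ on $L$. Together they span the functionals on $L$. For the vertex $r=(l_1,\dots,l_d)$, put $\pi_r=\otimes_i\beta_{i,l_i}$. By symmetry of $w$, the two sides of \eqref{eq:decode} agree under every $\beta_{i,l}$. So Lemma~\ref{lem:decode} applies. Conversely, every level accepts all data consistent with DRUM.

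Now suppose that $P$ is not a product of simplices. We use two published results.
\begin{itemize}
\item A polytope with $0/1$ vertices, each of which lies in exactly $\dim P$ facets, is a product of simplices (Kaibel and Wolff, 2000).
\item Let $C\subseteq L$ and $C'\subseteq L'$ be closed, pointed, full-dimensional convex cones in finite-dimensional spaces, and suppose that neither is simplicial. Then some $\xi\in L\otimes L'$ satisfies $(g\otimes h)(\xi)\geq0$ for all $g\in C^*$ and $h\in(C')^*$, but is not a sum of tensors $v\otimes v'$ with $v\in C$ and $v'\in C'$ (Aubrun, Lami, Palazuelos, and Pl\'avala, 2021, Theorem~A).
\end{itemize}
By the first result, some $a_r$ lies in more than $\dim P$ facets. Put $b=a_r/\phi(a_r)$ and
\[
L'=\{v\in L:\phi(v)=0\},\qquad C'=\{v\in L':h(v)\geq0\text{ for all rows $h$ of $H$ with }h(b)=0\}.
\]
The cone $C'$ is the tangent cone at $b$ of the polytope $C\cap\{\phi=1\}$, which is combinatorially equivalent to $P$. So $C'$ is pointed, full-dimensional in $L'$, and not simplicial. The cone $C$ is not simplicial either. Take $\xi$ from the second result.

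By separation, there is a linear functional $W$ on $L\otimes L'$ such that $W(\xi)<0$ and $W(v\otimes v')\geq0$ for all $v\in C$ and $v'\in C'$. Extend it to $L\otimes L$ by setting $W(v\otimes b)=0$. Since $a_s-\phi(a_s)b\in C'$ for every type $s$, the functional $W$ is nonnegative on two-period data consistent with DRUM.

Let $T=2$, $k=k_2$, and $\alpha=\sum_sa_s$. Let $\xi_i$ place $\xi$ on period $1$ and replica $i$, and place $b$ on the other replicas. Define
\[
z=\alpha\otimes b^{\otimes k}+\frac{\varepsilon}{k}\sum_{i=1}^k\xi_i .
\]
To check \eqref{eq:pos}, apply rows $g,h_1,\dots,h_k$ of $H$. If $g(\alpha)=0$, then $g$ vanishes on $L$ and the result is zero. If some $h_i(b)=0$, then only $\xi_i$ can contribute, and its contribution is nonnegative by the choice of $\xi$. In the remaining case, the result is
\[
\prod_ih_i(b)\,\Bigl[g(\alpha)+\frac{\varepsilon}{k}\sum_i\frac{(g\otimes h_i)(\xi)}{h_i(b)}\Bigr].
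\]
Because $H$ has finitely many rows, one small $\varepsilon>0$ makes this nonnegative for every $k$.

Since $\phi(b)=1$ and $\phi$ vanishes on $L'$, the projection of $z$ is $\alpha\otimes b+(\varepsilon/k)\xi$. The value of $W$ there is $\varepsilon W(\xi)/k<0$. This array is nonnegative, stable, and nonzero, and its total mass is bounded uniformly in $k$. After normalization, it is accepted at level $(1,k)$ and has $W\leq-c'/k$ for a constant $c'>0$. Its distance from DRUM is therefore at least $c/k$.

For $T>2$, multiply $z$ by $b^{\otimes k_t}$ and $W$ by $e$ in each further period. \qed

\subsection{Proof of Proposition~\ref{prop:rank}}

Let $V$ be the space of vectors that have the same sum on every budget. Deleting one coordinate from every budget but the first maps $V$ bijectively onto the space of the remaining coordinates. So it suffices to show that $L=V$. The space $V$ is spanned by one type together with the differences $\one_x-\one_{x'}$ of unit vectors for patches $x,x'$ on the same budget. We show that these differences lie in $L$.

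The strictly positive bundles on budget $j$ form a connected set. The closures of the patches of $j$ cover this set, and each of them meets it. Hence it is enough to treat patches $x$ and $x'$ whose closures share a strictly positive bundle $y$.

Let $u$ be the Cobb--Douglas utility whose expenditure shares are those of $y$ at prices $p_j$. Let $y^i$ be its demand on budget $i$, so that $y^j=y$. The $y^i$ are distinct because the price vectors are. If $y^l$ is affordable at $i\neq l$, then $u(y^i)>u(y^l)$. The affordability graph of these bundles is therefore acyclic.

For each $i\neq j$, choose a patch of budget $i$ whose closure contains $y^i$. On budget $j$, choose either $x$ or $x'$. If a chosen patch is affordable at some budget, so is every bundle in its closure. Thus the graph of either selection is a subgraph of an acyclic graph, and both selections are types. Their difference is $\one_x-\one_{x'}$. \qed

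\end{document}
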